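\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\mathbf 1}

\title[Rigidity of difference distribution tables]{Rigidity of Difference Distribution Tables and the Boura--Canteaut--Jean--Suder Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F:\F_2^n\to\F_2^m$, and let
\[
 \Delta_F(a,b)=\#\{x:F(x)+F(x+a)=b\}
\]
be its difference distribution table. Write $\delta$ for the differential uniformity of $F$ and $\rho$ for the codimension of the space of components of degree at most $n-2$. We prove that $\Delta_F$ determines $F$ up to translations whenever $F$ has degree $n$ or $\delta<2^{\rho-3}$. The threshold is optimal within a factor of eight. In particular, for every $n\ge5$ the inverse function on $\F_{2^n}$, which underlies the AES S-box, is determined up to translations by its table, and even by the support of its table. This solves the differential equivalence problem for that function. For permutations with $\delta<2^{\rho-5}$ we also give a deterministic reconstruction algorithm whose running time is quasi-linear in the size of the table.

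Boura, Canteaut, Jean, and Suder conjectured that a permutation is determined up to translations as soon as the rows of its table are pairwise distinct. We disprove this for every $n\ge5$: one table with distinct rows and distinct columns can belong to $2^{2^{\lfloor n/2\rfloor}}$ permutations.
\end{abstract}

\maketitle

\section{Introduction}

The difference distribution table of an S-box is the basic object of differential cryptanalysis. The question of how much it reveals about the S-box arises in attacks that obtain the table of a secret component \cite{BBDK}, and in attempts to construct almost perfect nonlinear (APN) functions from prescribed differential data. Since the table is the autocorrelation of the graph of the function, this is a phase retrieval problem on an elementary abelian $2$-group.

Let $n\ge2$ and $F:\F_2^n\to\F_2^m$. Put
\[
 \Delta_F(a,b)=\#\{x\in\F_2^n:F(x)+F(x+a)=b\},
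 \qquad
 \delta(F)=\max_{a\ne0,\;b}\Delta_F(a,b).
\]
The differential uniformity $\delta(F)$ is a positive even integer, and $F$ is APN if $m=n$ and $\delta(F)=2$. The \emph{DDT class} of $F$ consists of all $G$ with $\Delta_G=\Delta_F$. It contains the \emph{translates} $x\mapsto F(x+s)+s'$, and it is called \emph{trivial} if it contains nothing else.

The support of $\Delta_F$ was studied by Carlet, Charpin, and Zinoviev \cite{CCZ}. Two functions are \emph{differentially equivalent} if their tables have the same support; for APN functions this means that the tables are equal. The problem of finding the functions differentially equivalent to a given APN function was raised by Carlet \cite{Carlet} and taken up by Gorodilova \cite{Gorodilova,GorodilovaNote}. Boura, Canteaut, Jean, and Suder introduced DDT classes for general functions and proposed the following criterion \cite{BCJS}.

\begin{conjecture}[Boura--Canteaut--Jean--Suder]\label{conj:BCJS}
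If $F$ is a permutation of $\F_2^n$ and the rows $\Delta_F(a,\cdot)$ are pairwise distinct, then the DDT class of $F$ is trivial.
\end{conjecture}

Gorodilova \cite{Gorodilova} determined which affine functions can be added to an APN Gold function without changing its table, and found nontrivial classes when $4\mid n$. The authors of \cite{BCJS} proved that the table of an APN permutation has distinct rows, and computed classes in small dimensions by a guess-and-determine search. Dunkelman and Huang \cite{DH} accelerated that search by recovering signs of Walsh coefficients from their absolute values, a task they call the sign determination problem. To our knowledge, the class of the inverse function has not been determined for general $n$, and neither algorithm has been proved to run in time polynomial in the size of the table on that function.

Write $\deg$ for algebraic degree, and define
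\[
 \rho(F)=m-\dim\{b\in\F_2^m:\deg(b\cdot F)\le n-2\}.
\]
Thus a permutation has $\rho(F)=n$ exactly when all its nonzero components have the largest possible degree $n-1$. We show that this parameter controls the DDT class.

\begin{theorem}[Rigidity theorem]\label{thm:rigidity}
Let $F:\F_2^n\to\F_2^m$ satisfy
\[
 \deg F=n\qquad\text{or}\qquad\delta(F)<2^{\rho(F)-3}.
\]
Then the DDT class of $F$ is trivial.
\end{theorem}

For every $\rho\ge3$ there is a function with $\rho(F)=\rho$, $\delta(F)=2^{\rho}$, and nontrivial class (Proposition~\ref{prop:sharp}). The principal application of the theorem is to the function $x^{-1}=x^{2^n-2}$.

\begin{corollary}[The inverse function]\label{cor:inverse}
Let $n\ge5$. A function on $\F_{2^n}$ is differentially equivalent to $x^{-1}$ if and only if it equals $(x+s)^{-1}+s'$ for some $s,s'\in\F_{2^n}$.
\end{corollary}

The proof of Theorem~\ref{thm:rigidity} compares the moments of low order of two graphs with the same table. In the main case, the quadratic moments define a quadratic form $Q$, which can be read from the table. The difference of the cubic moments defines a cubic function vanishing on the zeros of $Q$. Such a function is a multiple of $Q$, and the cofactor supplies a translation after which the two Walsh transforms agree on $\{Q=1\}$, up to one common sign. A fourth-power estimate then shows that this half of the spectrum determines the graph. Under a slightly stronger hypothesis each step is constructive.

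\begin{theorem}[Reconstruction theorem]\label{thm:algorithm}
Put $N=n+m$. There is a deterministic algorithm which, given the table of a function $F:\F_2^n\to\F_2^m$ with $\deg F\le n-1$ and $\delta(F)<2^{\rho(F)-5}$, returns a translate of $F$ in $O(N^62^N)$ bit operations.
\end{theorem}

The input has $2^N$ entries, so the running time is quasi-linear. The hypotheses hold for the inverse function when $n\ge7$, hence for the affinely equivalent AES S-box. They also hold for all but a fraction $O(2^{-n/2})$ of the permutations of $\F_2^n$ (Proposition~\ref{prop:random}). The conclusion of Conjecture~\ref{conj:BCJS} is therefore true for almost all permutations. The conjecture itself is false.

\begin{theorem}[Counterexample theorem]\label{thm:counterexample}
For every $n\ge5$ there is a permutation of $\F_2^n$ whose table has pairwise distinct rows and pairwise distinct columns, and whose DDT class is nontrivial and contains at least $2^{2^{\lfloor n/2\rfloor}}$ permutations.
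\end{theorem}

Section~\ref{sec:moments} expands the Walsh transform in moments and treats functions of degree $n$. Sections~\ref{sec:quadratic} and~\ref{sec:cubic} deal with the quadratic and cubic moments. Section~\ref{sec:completion} finishes the proof of Theorem~\ref{thm:rigidity} and gives its applications. Theorems~\ref{thm:algorithm} and~\ref{thm:counterexample} are proved in Sections~\ref{sec:algorithm} and~\ref{sec:counterexample}.

\section{Moments of the graph}\label{sec:moments}

Let $V=\F_2^n\times\F_2^m=\F_2^N$. For real functions on $V$ we use
\[
 \widehat\phi(v)=\sum_{p\in V}\phi(p)(-1)^{v\cdot p},
 \qquad
 (\phi*\psi)(p)=\sum_{p'\in V}\phi(p+p')\psi(p'),
\]
and norms refer to counting measure. Points are written $p=(x,y)$ and frequencies $v=(a,b)$. The graph of $F$ is $\Gamma_F=\{(x,F(x)):x\in\F_2^n\}$, and its Walsh transform $W_F$ is the Fourier transform of $\ind_{\Gamma_F}$. Translating the graph by $s\in V$ multiplies $W_F(v)$ by $(-1)^{v\cdot s}$.

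Since $\Delta_F=\ind_{\Gamma_F}*\ind_{\Gamma_F}$, we have the familiar relation $\widehat{\Delta_F}=W_F^2$ of Chabaud and Vaudenay \cite{CV}. Hence
\begin{equation}\label{eq:moduli}
 \Delta_G=\Delta_F
 \quad\Longleftrightarrow\quad
 |W_G(v)|=|W_F(v)|\ \text{ for all }v\in V.
\end{equation}

For $I\subseteq\{1,\ldots,N\}$ put $p^I=\prod_{i\in I}p_i$, with coordinates read as the integers $0$ and $1$. The \emph{moments} of $\phi:V\to\mathbb Z$ are the integers
\[
 \mu_I(\phi)=\sum_{p\in V}\phi(p)p^I.
\]
The next lemma is a form of the polarization formula for weights in the theory of divisible codes \cite{Ward}.

\begin{lemma}[Leading binary digit]\label{lem:digit}
Let $\phi:V\to\mathbb Z$, and suppose that $2^k$ divides every value of $\widehat\phi$. Then
\begin{equation}\label{eq:expansion}
 2^{-k}\widehat\phi(v)=\sum_Ic_Iv^I,
 \qquad
 c_I=2^{-k}(-2)^{|I|}\mu_I(\phi)\in\mathbb Z.
\end{equation}
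In particular, $2^{-k}\widehat\phi\bmod2$ is a Boolean function of degree at most $k$, in which the coefficient of $v^I$ for $|I|=k$ is $\mu_I(\phi)\bmod2$.
\end{lemma}

\begin{proof}
The expansion follows from $(-1)^{v\cdot p}=\prod_i(1-2v_ip_i)$. If $e_J\in V$ denotes the vector with support $J$, M\"obius inversion gives
\[
 c_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,2^{-k}\widehat\phi(e_J),
\]
so $c_I$ is an integer. By \eqref{eq:expansion}, it is even for $|I|>k$ and equals $\pm\mu_I(\phi)$ for $|I|=k$.
\end{proof}

Put $\sigma=\sum_xF(x)\in\F_2^m$, so that $\sigma\ne0$ if and only if $\deg F=n$. The number $W_F(a,b)$ is $2^n$ minus twice the weight of $x\mapsto a\cdot x+b\cdot F(x)$. As $n\ge2$, this gives
\begin{equation}\label{eq:mod4}
 W_F(a,b)\equiv2(b\cdot\sigma)\pmod4.
\end{equation}

\begin{proposition}[Functions of degree $n$]\label{prop:degree-n}
If $\deg F=n$, then the DDT class of $F$ is trivial.
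\end{proposition}

\begin{proof}
Let $\Delta_G=\Delta_F$. At each point $W_G-W_F$ equals $0$ or $-2W_F$, so it is divisible by $4$. By Lemma~\ref{lem:digit},
\[
 h=\tfrac14(W_G-W_F)\bmod2
\]
has degree at most two. By \eqref{eq:mod4}, $h(v)=1$ exactly when $b\cdot\sigma=1$ and $W_G(v)=-W_F(v)$. Taking $b\cdot\sigma$ as one of the coordinates, we see that $h=(b\cdot\sigma)\ell$ with $\ell$ affine. The hyperplane $b\cdot\sigma=1$ misses the origin, so on it $\ell$ agrees with a linear form $v\cdot s$.

Translate $\Gamma_G$ by $s$. Then $W_G=W_F$ on this hyperplane, and hence $E=\ind_{\Gamma_G}-\ind_{\Gamma_F}$ satisfies
\[
 E(x,y+\sigma)=E(x,y).
\]
If $G(x)\ne F(x)$, the function $E(x,\cdot)$ takes the value $-1$ exactly once, which is incompatible with this periodicity. Thus $G=F$.
\end{proof}

\section{The quadratic moments and a spectral reflection}\label{sec:quadratic}

In this section and the next, assume that
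\begin{equation}\label{eq:standing}
 \deg F\le n-1,\qquad \rho=\rho(F)\ge4,
\end{equation}
and put $\delta=\delta(F)$. A Boolean function of even weight has degree at most $n-2$ exactly when it is orthogonal to all the coordinates $x_i$. Therefore $\rho$ is the rank of the binary $n\times m$ matrix
\begin{equation}\label{eq:M}
 M=\sum_{x\in\F_2^n}xF(x)^{\mathsf T}.
\end{equation}
In particular $n\ge4$. By \eqref{eq:mod4}, we may define
\begin{equation}\label{eq:Q}
 Q=\tfrac14W_F\bmod2.
\end{equation}
This function depends only on $|W_F|$, and hence only on $\Delta_F$.

\begin{proposition}[The quadratic form]\label{prop:quadratic}
The function $Q$ has degree at most two, and $Q(0)=0$. Let $S$ be the alternating matrix with
\[
 Q(u+v)=Q(u)+Q(v)+v\cdot Su,
\]
let $Z\subseteq V$ be its image, and write $\dim Z=2r$. Then $r\ge\rho$, and each coset of $Z$ contains at most $2^\rho$ points of the graph of any function $\F_2^n\to\F_2^m$.
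\end{proposition}

\begin{proof}
The degree bound is Lemma~\ref{lem:digit}, and $Q(0)=0$ because $W_F(0)=2^n$. By the same lemma, the coefficient of $a_ia_j$ for $i\ne j$ is $2^{n-2}\bmod2=0$, and the coefficient of $a_ib_j$ is $M_{ij}$. Thus
\[
 S=\begin{pmatrix}0&M\\M^{\mathsf T}&*\end{pmatrix}.
\]
An invertible $\rho\times\rho$ submatrix of $M$ gives an invertible $2\rho\times2\rho$ submatrix of $S$, so $r\ge\rho$. The projection of $Z$ to $\F_2^n$ is the image of $M$, which has $2^\rho$ elements, and this projection is injective on a graph.
\end{proof}

Define an operator $\K$ on real functions by
\[
 \widehat{\K\phi}=(-1)^Q\,\widehat\phi.
\]
Its fixed functions are those whose Fourier transform vanishes on $\{Q=1\}$. We have $\K\phi=\kappa*\phi$, where
\[
 \kappa(p)=2^{-N}\sum_v(-1)^{Q(v)+v\cdot p}.
\]
We need the usual evaluation of this quadratic Gauss sum.

\begin{lemma}[The kernel]\label{lem:kernel}
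There is a coset $z_0+Z$ on which $|\kappa|=2^{-r}$ and outside which $\kappa$ vanishes. Moreover,
\begin{equation}\label{eq:kernel-shift}
 \kappa(p+Su)=(-1)^{Q(u)+u\cdot p}\kappa(p)\qquad(p,u\in V).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:kernel-shift} follows from $Q(v)+v\cdot Su=Q(v+u)+Q(u)$. Also
\[
 \kappa(p)^2=2^{-2N}\sum_{u,v}(-1)^{Q(u)+v\cdot Su+u\cdot p}
 =2^{-N}\sum_{u\in\ker S}(-1)^{Q(u)+u\cdot p}.
\]
The function $Q$ is linear on $\ker S=Z^\perp$. Hence the last expression equals $4^{-r}$ on one coset of $Z$ and is zero elsewhere.
\end{proof}

The differential uniformity enters only through the following estimate. It is an uncertainty principle of the kind used for signal recovery by Donoho and Stark \cite{DS}; for the use of additive energy in such principles, see Iosevich and Mayeli \cite{IM}.

\begin{lemma}[Fourth-power estimate]\label{lem:quartic}
Let $\Delta_G=\Delta_F$ and $A\subseteq\Gamma_G$. Then
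\[
 \|\K\ind_A\|_4^4\le(\delta+1)2^{-\rho}|A|.
\]
\end{lemma}

\begin{proof}
Expand
\[
 \|\K\ind_A\|_4^4=\sum_{p_1,\ldots,p_4\in A}\ \sum_{p\in V}\prod_{i=1}^4\kappa(p+p_i).
\]
The inner sum vanishes unless the four points lie in one coset of $Z$. In that case write $p_i=p_1+Su_i$ and $u=u_1+\cdots+u_4$. By Lemma~\ref{lem:kernel}, the inner sum is
\[
 \pm\sum_{p}\kappa(p)^4(-1)^{u\cdot p}=\pm16^{-r}\sum_{p\in z_0+Z}(-1)^{u\cdot p}.
\]
This equals $\pm4^{-r}$ if $Su=p_1+p_2+p_3+p_4$ is zero, and it vanishes otherwise.

Fix $p_1\in A$ and count the remaining quadruples, using Proposition~\ref{prop:quadratic}. If $p_2=p_1$, then $p_3=p_4$, and there are at most $2^\rho$ choices. Otherwise there are fewer than $2^\rho$ choices for $p_2$. For each of them $p_1+p_2$ has nonzero first component, so at most $\delta$ ordered pairs $(p_3,p_4)$ have this sum. Consequently
\[
 \|\K\ind_A\|_4^4\le4^{-r}(\delta+1)2^\rho|A|,
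\]
and the lemma follows from $r\ge\rho$.
\end{proof}

\section{The cubic moments and half of the spectrum}\label{sec:cubic}

We first determine the cubic functions supported on $\{Q=1\}$. Only the inequality $r\ge4$ is needed for this.

\begin{lemma}[Division by the quadratic form]\label{lem:division}
Let $h$ be a Boolean function of degree at most three that vanishes on $\{Q=0\}$. Then $h=Q\ell$ for an affine function $\ell$.
\end{lemma}

\begin{proof}
After a linear change of coordinates, the part of degree two in the algebraic normal form of $Q$ is
\[
 \Omega=\Omega_1+\cdots+\Omega_r,\qquad\Omega_i=v_{2i-1}v_{2i}.
\]
Regard homogeneous parts of algebraic normal forms as elements of the graded algebra
\[
 \Lambda=\F_2[v_1,\ldots,v_N]/(v_1^2,\ldots,v_N^2).
\]
Suppose that $h\ne0$ has degree $d\le3$, and let $\theta$ be its part of degree $d$. The part of $Qh$ of degree $d+2$ is the product $\Omega\theta$ in $\Lambda$. Since $Qh=h$, we obtain $\Omega\theta=0$.

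The subalgebra generated by $v_{2i-1},v_{2i}$ is the direct sum of
\[
 P_i=\langle1,\Omega_i\rangle
 \qquad\text{and}\qquad
 H_i=\langle v_{2i-1},v_{2i}\rangle,
\]
and both spaces are stable under multiplication by $\Omega_i$. Let $\Lambda'$ be the subalgebra generated by the last $N-2r$ variables. Then $\Lambda$ is the direct sum of the graded spaces
\[
 U_1\otimes\cdots\otimes U_r\otimes\Lambda',\qquad U_i\in\{P_i,H_i\},
\]
each stable under multiplication by $\Omega$.

On a summand with $U_i=P_i$, let $\partial_i$ act on the $i$th factor by $\Omega_i\mapsto1$ and $1\mapsto0$. It commutes with multiplication by $\Omega_j$ for $j\ne i$, so
\[
 \Omega\partial_i+\partial_i\Omega=\Omega_i\partial_i+\partial_i\Omega_i=\mathrm{id}.
\]
Every element of this summand annihilated by $\Omega$ is therefore a multiple of $\Omega$. The only summand with no factor $P_i$ lies in degrees at least $r\ge4$, and $\theta$ has no component there.

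It follows that $d\ge2$ and $\theta=\Omega\lambda$ with $\lambda$ homogeneous of degree $d-2\le1$. The Boolean function $h+Q\lambda$ vanishes on $\{Q=0\}$ and has degree less than $d$. Induction on $d$ finishes the proof.
\end{proof}

\begin{proposition}[Agreement on half of the spectrum]\label{prop:half}
If $\Delta_G=\Delta_F$, then there are a translate $G'$ of $G$ and a sign $\varepsilon\in\{\pm1\}$ such that
\[
 W_{G'}(v)=\varepsilon W_F(v)\qquad\text{whenever }Q(v)=1.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:moduli}, at each point $W_G-W_F$ equals $0$ or $-2W_F$, so it is divisible by $8$. Lemma~\ref{lem:digit}, applied to $\ind_{\Gamma_G}-\ind_{\Gamma_F}$, shows that
\[
 h=\tfrac18(W_G-W_F)\bmod2
\]
has degree at most three. By \eqref{eq:Q}, $h(v)=1$ exactly when $Q(v)=1$ and $W_G(v)=-W_F(v)$. Lemma~\ref{lem:division} gives $h(v)=Q(v)(v\cdot s+e)$ for some $s\in V$ and $e\in\F_2$. Hence
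\[
 W_G(v)=(-1)^{v\cdot s+e}W_F(v)\qquad\text{whenever }Q(v)=1.
\]
Take $\Gamma_{G'}=\Gamma_G+s$ and $\varepsilon=(-1)^e$.
\end{proof}

\section{Completion of the rigidity theorem}\label{sec:completion}

\subsection{Recovering the graph from half of its spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Proposition~\ref{prop:degree-n}, we may assume that $\deg F\le n-1$ and $\delta<2^{\rho-3}$. Since $\delta\ge2$, we have $\rho\ge5$, so \eqref{eq:standing} holds. Both $\delta$ and $2^{\rho-3}$ are even, whence
\[
 \eta:=(\delta+1)2^{-\rho}<\tfrac18.
\]

Let $\Delta_G=\Delta_F$, and take $G'$ and $\varepsilon$ from Proposition~\ref{prop:half}. The Fourier transform of
\[
 E=\varepsilon\ind_{\Gamma_{G'}}-\ind_{\Gamma_F}
\]
vanishes on $\{Q=1\}$, so $\K E=E$. Put
\[
 (A,A')=
 \begin{cases}
  (\Gamma_F\setminus\Gamma_{G'},\ \Gamma_{G'}\setminus\Gamma_F),&\varepsilon=1,\\
  (\Gamma_F,\ \Gamma_{G'}),&\varepsilon=-1.
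 \end{cases}
\]
In both cases $E=\varepsilon\ind_{A'}-\ind_A$, the sets $A$ and $A'$ have a common size $k$, and $\|E\|_1=2k$. As $E$ is integer valued, Minkowski's inequality and Lemma~\ref{lem:quartic} give
\[
 2k\le\|E\|_4^4=\|\K E\|_4^4
 \le\bigl(\|\K\ind_{A'}\|_4+\|\K\ind_A\|_4\bigr)^4\le16\eta k.
\]
Since $16\eta<2$, this forces $k=0$. Thus $\varepsilon=1$ and $G'=F$.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
For every $\rho\ge3$ there is a function $F$ with $\rho(F)=\rho$ and $\delta(F)=2^\rho$ whose DDT class is nontrivial.
\end{proposition}

\begin{proof}
For $c\in\F_{2^\rho}$, define $F_c:\F_{2^\rho}\times\F_2\to\F_{2^\rho}$ by
\[
 F_c(x,0)=c,\qquad F_c(x,1)=x^{-1}.
\]
In a row $(a,1)$ of the table, every entry is $2$. A row $(a,0)$ is row $a$ of the table of $x^{-1}$, with $2^\rho$ added in column $0$. So the table does not depend on $c$, and $\delta(F_c)=2^\rho$. The nonzero components $z\Tr(bx^{-1})$ of $F_0$ have degree $\rho$ in $\rho+1$ variables, so $\rho(F_0)=\rho$.

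A translation carrying $F_0$ to $F_c$ must preserve the slice on which the function is constant. It therefore gives $(x+s)^{-1}+c=x^{-1}$ for all $x$. For $c\ne0$ this equation has at most four solutions, so $F_c$ is not a translate of $F_0$.
\end{proof}

\subsection{The inverse function}

Let $F(x)=x^{2^n-2}$ on $\F_{2^n}$. The exponent has binary weight $n-1$, and for $n\ge2$
\[
 \sum_x\Tr(ax)\Tr(bx^{-1})=\sum_{0\le i,j<n}a^{2^i}b^{2^j}\sum_{x\ne0}x^{2^i-2^j}=\Tr(ab).
\]
Thus the matrix \eqref{eq:M} is invertible, and $\rho(F)=n$. In this case \eqref{eq:Q} is the congruence modulo $8$ for Kloosterman sums of Helleseth and Zinoviev \cite{HZ}. K\"olsch \cite{Kolsch} used congruences for these sums to determine the CCZ class of $x^{-1}$.

We use Nyberg's computation of the table \cite{Nyberg}: for $a\ne0$ one has $\Delta_F(a,b)\le2$, except that $\Delta_F(a,a^{-1})=4$ when $n$ is even. Hence $\delta(F)<2^{n-3}$ for $n\ge5$, and $\delta(F)<2^{n-5}$ for $n\ge7$.

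\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Suppose that $\Delta_G$ and $\Delta_F$ have the same support. By Theorem~\ref{thm:rigidity}, it suffices to show that they are equal. First, $G$ is a permutation, because $\Delta_G(a,0)=0$ for $a\ne0$.

Fix $a\ne0$, and let $B$ be the common support of row $a$. The entries of this row are even and sum to $2^n$. If $n$ is odd, then $|B|=2^{n-1}$, and every nonzero entry is $2$. If $n$ is even, then $|B|=2^{n-1}-1$, so one entry $\Delta_G(a,b_0)$ is $4$ and the other nonzero entries are $2$. Summing over the unordered pairs $\{x,x+a\}$ gives
\[
 b_0+\sum_{b\in B}b=\sum_{\{x,x+a\}}\bigl(G(x)+G(x+a)\bigr)=\sum_xG(x)=0.
\]
Thus $B$ determines $b_0$. The same computation applies to $F$, so the two rows coincide.
\end{proof}

\subsection{Random permutations}

\begin{proposition}\label{prop:random}
A uniformly random permutation $F$ of $\F_2^n$ satisfies $\delta(F)<2^{\rho(F)-5}$ with probability $1-O(2^{-n/2})$.
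\end{proposition}

\begin{proof}
Put $q=2^n$, and assume $n\ge4$. Fix $a\ne0$ and $b$. The probability that $n$ given pairs $\{x,x+a\}$ all have output difference $b$ is at most $(q-2n+1)^{-n}\le(2/q)^n$. Therefore
\[
 \Pr[\delta(F)\ge2n]\le q^2\binom{q/2}{n}(2/q)^n\le\frac{4^n}{n!}.
\]

For $b\ne0$, the vector $Mb$ is the sum of the elements of a uniformly random subset of $\F_2^n$ of size $q/2$. For $a\ne0$, extracting the coefficient of $X^{q/2}$ from $(1+X)^{q/2}(1-X)^{q/2}$ gives
\[
 \bigl|\mathbb E(-1)^{a\cdot Mb}\bigr|
 =\binom{q/2}{q/4}\Big/\binom q{q/2}\le\binom{q/2}{q/4}^{-1}\le\frac1q.
\]
Fourier inversion yields $\Pr[Mb=0]\le2/q$. Hence the expected value of $|\ker M|=2^{n-\rho(F)}$ is at most $3$, and $\Pr[\rho(F)\le n/2]\le3\cdot2^{-n/2}$. Since $2n<2^{n/2-5}$ for large $n$, the result follows.
\end{proof}

\section{The reconstruction algorithm}\label{sec:algorithm}

Let $F$ satisfy the hypotheses of Theorem~\ref{thm:algorithm}. Then $\rho\ge7$, so \eqref{eq:standing} holds, and by parity
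\begin{equation}\label{eq:alg-bound}
 16(\delta+1)2^{-\rho}<\tfrac12.
\end{equation}
The graph will be recovered by two rounding steps, in the manner of iterative thresholding \cite{BD}. For a real number $t$, put $R(t)=1$ if $t\ge\frac12$ and $R(t)=0$ otherwise.

\begin{lemma}[Two roundings]\label{lem:rounding}
Let $\Gamma$ be a translate of $\Gamma_F$, and put $\psi=\ind_\Gamma-\K\ind_\Gamma$. Then
\[
 \ind_\Gamma=R\bigl(\psi+\K R(\psi)\bigr).
\]
\end{lemma}

\begin{proof}
Let $C$ be a coset of $Z$. On $C+z_0$, the function $\K\ind_\Gamma$ agrees with $\K\ind_{\Gamma\cap C}$. Since $|\Gamma\cap C|\le2^\rho$, Lemma~\ref{lem:quartic} shows that the sum of $(\K\ind_\Gamma)^4$ over any coset of $Z$ is at most $\delta+1$.

The error $\xi=R(\psi)-\ind_\Gamma$ takes values in $\{0,\pm1\}$ and vanishes wherever $|\K\ind_\Gamma|<\frac12$. It is therefore nonzero at no more than $16(\delta+1)$ points of each coset. By Lemma~\ref{lem:kernel} and \eqref{eq:alg-bound},
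\[
 \|\K\xi\|_\infty\le16(\delta+1)2^{-r}<\tfrac12.
\]
As $\psi+\K R(\psi)=\ind_\Gamma+\K\xi$, the second rounding is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Put $w=W_F/4$. From $\widehat{\Delta_F}=16w^2$, compute $|w|$, the function $Q$, and its algebraic normal form. Let $\widetilde Q$ be that normal form, read as an integer polynomial with coefficients $0$ and $1$.

By \eqref{eq:expansion}, all coefficients of $w-\widetilde Q$ are even, and those of degree at least four are divisible by $4$. Hence
\[
 w\equiv\widetilde Q+2g\pmod4
\]
for a Boolean function $g$ of degree at most three. Where $Q=0$, the integer $w$ is even, so $w\equiv|w|\pmod4$. The values of $g$ on $\{Q=0\}$ are thus known. By Gaussian elimination, find any Boolean function $g'$ of degree at most three with these values. Lemma~\ref{lem:division} shows that
\[
 g'(v)=g(v)+Q(v)(v\cdot s+e)
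\]
for some $s\in V$ and $e\in\F_2$.

Where $Q=1$, let $w'$ be the one of the two odd integers $\pm|w|$ that is congruent to $\widetilde Q+2g'$ modulo $4$. Where $Q=0$, put $w'=0$. Then $w'(v)=(-1)^{v\cdot s+e}w(v)$ on $\{Q=1\}$. With $\Gamma=\Gamma_F+s$ and $\psi$ as in Lemma~\ref{lem:rounding}, this says that
\[
 \widehat\psi=(-1)^e\,8w'.
\]

For each of the two possible values of $e$, compute the corresponding candidate for $\psi$ and apply the formula of Lemma~\ref{lem:rounding}. This produces two subsets of $V$, one of which is $\Gamma$. Return one whose autocorrelation equals $\Delta_F$. Such a set has $2^n$ points, no two with the same first component. It is therefore the graph of a function with table $\Delta_F$, which is a translate of $F$ by Theorem~\ref{thm:rigidity}.

The linear system has $O(N^3)$ unknowns and at most $2^N$ equations, so it is solved in $O(N^62^N)$ bit operations. The remaining work consists of a bounded number of fast Walsh and M\"obius transforms and pointwise operations on numbers with $O(N)$ bits, and it falls within the same bound.
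\end{proof}

\section{Counterexamples to the conjecture}\label{sec:counterexample}

The construction uses fibrewise affine maps, as in the Maiorana--McFarland class. Two fibres with different slopes contribute uniformly to the table, whatever their constant terms, while repeated slopes make the rows distinct.

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Put
\[
 k=\lfloor n/2\rfloor\ge2,\qquad l=n-k\ge3,\qquad t=\min\{2^k-2,\ 2^{l-1}-1\}\ge2.
\]
Choose $T\subseteq\F_2^l$ with $|T|=t$. Let $\lambda:\F_2^l\to\F_{2^k}$ equal $1$ outside $T$ and map $T$ injectively into $\F_{2^k}\setminus\{0,1\}$. For each $c:\F_2^l\to\F_{2^k}$ vanishing outside $T$, define a permutation of $\F_{2^k}\times\F_2^l$ by
\[
 F_c(x,z)=\bigl(\lambda(z)x+c(z),\,z\bigr).
\]

An input difference $(a,\zeta)$ can only lead to an output difference of the form $(b,\zeta)$. The corresponding entry counts the solutions $(x,z)$ of
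\begin{equation}\label{eq:fibre}
 \bigl(\lambda(z)+\lambda(z+\zeta)\bigr)x+\lambda(z+\zeta)a+c(z)+c(z+\zeta)=b.
\end{equation}
For $\zeta=0$ we obtain
\begin{equation}\label{eq:entry-zero}
 \Delta_{F_c}\bigl((a,0),(b,0)\bigr)=2^k\,\#\{z:\lambda(z)a=b\}.
\end{equation}
For $\zeta\ne0$, let $\nu(\zeta)$ be the number of $z$ such that neither $z$ nor $z+\zeta$ lies in $T$. Then $\nu(\zeta)\ge2^l-2t>0$. For these $z$, equation \eqref{eq:fibre} reads $a=b$. For every other $z$, the coefficient of $x$ is nonzero and there is exactly one solution $x$. Hence
\begin{equation}\label{eq:entry-nonzero}
 \Delta_{F_c}\bigl((a,\zeta),(b,\zeta)\bigr)=2^l-\nu(\zeta)+2^k\nu(\zeta)\ind_{\{a=b\}}.
\end{equation}

Neither formula involves $c$, so all $2^{kt}$ permutations $F_c$ have the same table. In this table each diagonal entry is strictly larger than every other entry of its row and of its column. This is immediate from \eqref{eq:entry-nonzero} when $\zeta\ne0$. In \eqref{eq:entry-zero}, the diagonal entries are at least $2^k(2^l-t)>2^k$, while the others are at most $2^k$. The rows are therefore pairwise distinct, and so are the columns.

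Suppose that $F_c(x,z)=F_0(x+\alpha,z+\zeta)+(\beta,\zeta')$ identically. Comparing coefficients of $x$ gives $\lambda(z+\zeta)=\lambda(z)$, and taking $z\in T$ shows that $\zeta=0$. Then $c=\alpha\lambda+\beta$, and taking $z\notin T$ gives $\beta=\alpha$. At most $2^k$ of the $F_c$ are thus translates of $F_0$. Since $t\ge2$, the class is nontrivial.

Finally, $kt=4=2^k$ if $k=2$, and $kt\ge k(2^{k-1}-1)\ge2^k$ if $k\ge3$. This gives the stated lower bound.
\end{proof}

For $n=5$, label the elements $0,1,\omega,\omega^2$ of $\F_4$ by $0,1,2,3$, and identify $(x,z)$ with the integer $4z+x$. The construction then shows that the permutations
\[
 (1\ 2\ 3)(5\ 7\ 6)\qquad\text{and}\qquad(0\ 1\ 3)(5\ 7\ 6)
\]
of $\{0,\ldots,31\}$ have the same table, with distinct rows, and are not translates of each other.

Recall that two functions are CCZ-equivalent if an affine bijection maps the graph of one onto the graph of the other. A CCZ class of functions on $\F_2^n$ has at most $2^{2n(2n+1)}$ members. The DDT classes constructed above therefore contain a doubly exponential number of pairwise CCZ-inequivalent permutations as $n\to\infty$.

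\section{Concluding remarks}

Distinct rows do not force a DDT class to be trivial, or even small. High algebraic degree does force triviality when the differential uniformity satisfies
\[
 \delta(F)<2^{\rho(F)-3}.
\]
This condition covers the inverse function in every dimension $n\ge5$, almost all permutations, and every APN function with $\rho(F)\ge5$.

Our results give no information on functions of degree at most $n-2$, for which $\rho(F)=0$. Gorodilova's Gold examples show that low differential uniformity alone is not sufficient there. Those examples are not permutations, and the restriction of Conjecture~\ref{conj:BCJS} to APN permutations remains open. To reach the Kasami, Welch, or Niho functions by the present method, one would need a substitute for Lemma~\ref{lem:division} when the leading binary digit of the Walsh transform has degree about $n/2$.

\begin{thebibliography}{99}

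\bibitem{BBDK}
A.~Bar-On, E.~Biham, O.~Dunkelman, and N.~Keller,
\emph{Efficient slide attacks},
J. Cryptology \textbf{31} (2018), 641--670.

\bibitem{BD}
T.~Blumensath and M.~E. Davies,
\emph{Iterative hard thresholding for compressed sensing},
Appl. Comput. Harmon. Anal. \textbf{27} (2009), 265--274.

\bibitem{BCJS}
C.~Boura, A.~Canteaut, J.~Jean, and V.~Suder,
\emph{Two notions of differential equivalence on Sboxes},
Des. Codes Cryptogr. \textbf{87} (2019), 185--202.

\bibitem{Carlet}
C.~Carlet,
\emph{Open questions on nonlinearity and on APN functions},
WAIFI 2014, Lecture Notes in Comput. Sci. 9061, Springer, 2015, 83--107.

\bibitem{CCZ}
C.~Carlet, P.~Charpin, and V.~Zinoviev,
\emph{Codes, bent functions and permutations suitable for DES-like cryptosystems},
Des. Codes Cryptogr. \textbf{15} (1998), 125--156.

\bibitem{CV}
F.~Chabaud and S.~Vaudenay,
\emph{Links between differential and linear cryptanalysis},
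EUROCRYPT '94, Lecture Notes in Comput. Sci. 950, Springer, 1995, 356--365.

\bibitem{DS}
D.~L. Donoho and P.~B. Stark,
\emph{Uncertainty principles and signal recovery},
SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem{DH}
O.~Dunkelman and S.~Huang,
\emph{Reconstructing an S-box from its difference distribution table},
IACR Trans. Symmetric Cryptol. \textbf{2019}, no.~2, 193--217.

\bibitem{Gorodilova}
A.~Gorodilova,
\emph{On the differential equivalence of APN functions},
Cryptogr. Commun. \textbf{11} (2019), 793--813.

\bibitem{GorodilovaNote}
A.~Gorodilova,
\emph{A note on the properties of associated Boolean functions of quadratic APN functions},
arXiv:2005.10788 (2020).

\bibitem{HZ}
T.~Helleseth and V.~Zinoviev,
\emph{On $Z_4$-linear Goethals codes and Kloosterman sums},
Des. Codes Cryptogr. \textbf{17} (1999), 269--288.

\bibitem{IM}
A.~Iosevich and A.~Mayeli,
\emph{Uncertainty principles, restriction, Bourgain's $\Lambda_q$ theorem, and signal recovery},
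Appl. Comput. Harmon. Anal. \textbf{76} (2025).

\bibitem{Kolsch}
L.~K\"olsch,
\emph{On CCZ-equivalence of the inverse function},
IEEE Trans. Inform. Theory \textbf{67} (2021), 4856--4862.

\bibitem{Nyberg}
K.~Nyberg,
\emph{Differentially uniform mappings for cryptography},
EUROCRYPT '93, Lecture Notes in Comput. Sci. 765, Springer, 1994, 55--64.

\bibitem{Ward}
H.~N. Ward,
\emph{Weight polarization and divisibility},
Discrete Math. \textbf{83} (1990), 315--326.

\end{thebibliography}

\end{document}
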